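\documentclass[11pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage[margin=2.6cm]{geometry}
\numberwithin{equation}{section}
\allowdisplaybreaks
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\LL}{\mathbb{L}}
\newcommand{\Nb}{\mathscr{N}}
\newcommand{\zc}{z_{\mathrm c}}
\newcommand{\eps}{\varepsilon}
\newcommand{\ph}{\varphi}
\newcommand{\norm}[1]{\lVert #1\rVert}

\title{Mean-field behavior of lattice trees and lattice animals\\
on the BCC and spread-out lattices in all dimensions above $8$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent
We study nearest-neighbor lattice trees and lattice animals on the $d$-dimensional
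body-centered cubic (BCC) lattice. For both models we prove the infrared bound, the square
condition and the mean-field exponents $\gamma=1/2$ and $\nu=1/4$ in every dimension $d\ge9$,
that is, everywhere above the predicted upper critical dimension. We obtain the same
conclusions on the spread-out lattice for all $d\ge9$ and every range $L\ge1$, which removes
the large-range hypothesis from a theorem of Hara and Slade. The main new estimate uses
convexity to bound the displacement-weighted diagrams of the lace expansion by unweighted
square diagrams. The loss in this estimate is small enough that the bootstrap argument can be
checked with a pocket calculator.
\end{abstract}

\section{Introduction}

\subsection{Motivation}

Lattice trees and lattice animals are the standard lattice models of branched polymers. In
1979, Lubensky and Isaacson~\cite{li79} predicted that their upper critical dimension is $8$.
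According to this prediction, on any lattice of dimension $d>8$ the susceptibility diverges
like $(\zc-z)^{-1/2}$ and the correlation length like $(\zc-z)^{-1/4}$ as the activity $z$
approaches its critical value $\zc$. The work of Bovier, Fr\"ohlich and Glaus~\cite{bfg86} and
of Tasaki and Hara~\cite{th87} identified the square condition as the key to the first of these
laws. Hara and Slade~\cite{hs90} verified it by the lace expansion, and obtained both exponents,
in two settings: on the simple cubic lattice $\Z^d$ when $d$ is sufficiently large, and on the
spread-out lattice in $d>8$ when the range $L$ is sufficiently large.

Much more is now known in these two settings; see, e.g., \cite{hs92,hhs03,ls25}. Recently,
Duminil-Copin, Markar, Panis and Slade~\cite{dmps26} found an approach to lattice trees in $d>8$
that avoids the lace expansion, and it too requires a large range. Without such a parameter, the
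best result is that of Fitzner and van der Hofstad~\cite{fh21}. Their computer-assisted
non-backtracking lace expansion gives the infrared bound on $\Z^d$ for trees in $d\ge16$ and for
animals in $d\ge17$.

Handa, Kamijima and Sakai~\cite{hks20} proposed the body-centered cubic (BCC) lattice as a
nearest-neighbor lattice on which the upper critical dimension might be reached with no auxiliary
parameter. They treated self-avoiding walk in $d\ge6$ and percolation in $d\ge9$, and Chen, Handa
and Kamijima~\cite{chk} treated oriented percolation in spatial dimensions $d\ge9$. The predicted
thresholds for these three models are $5$, $7$ and $5$.

In this paper, we reach the predicted threshold for branched polymers. We prove that lattice trees
and lattice animals on the BCC lattice exhibit mean-field behavior in all dimensions $d\ge9$. To
our knowledge, this was not known for either model on any nearest-neighbor lattice with
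$9\le d\le15$. We also give a numerical criterion that applies to every translation-invariant
finite-range lattice, and we deduce from it that the spread-out result of~\cite{hs90} holds for
every $L\ge1$.

The main obstacle lies in the diagrams that carry a factor $1-\cos k\cdot x$. In
\cite{hks20,chk}, following~\cite{bchss05}, they are controlled through the absolute value of a
second difference of the Fourier transform of the two-point function, at a considerable numerical
cost. We observe instead that this second difference is the sum of a linear term and a remainder
of fixed sign (Lemma~\ref{lem:convex}). The remainder is therefore controlled by a single
integral, which turns out to be at most a square diagram. The same lemma gives an $\ell^4$
estimate, which we use for the one animal diagram that does not factor into triangles and
squares.

\subsection{Model}

First, we define the lattices. Let $o$ be the origin of $\Z^d$, and let
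$\Nb\subset\Z^d\setminus\{o\}$ be a nonempty finite set with $\Nb=-\Nb$. The lattice $\LL$ is the
subgroup generated by $\Nb$, with a bond $\{x,y\}$ whenever $y-x\in\Nb$. The two main examples are
\[
 \Nb=\{-1,1\}^d\quad\text{(BCC)},\qquad
 \Nb=\{x\in\Z^d:0<\norm{x}_\infty\le L\}\quad\text{(spread-out with range $L$)}.
\]
Let $\Omega=|\Nb|$, let $D$ be the uniform distribution on $\Nb$, and let $\delta$ be the
indicator function of $\{o\}$. We write $*$ for convolution and
$\hat f(k)=\sum_xf(x)e^{ik\cdot x}$. The symbol $\int$ denotes integration over $[-\pi,\pi]^d$
with respect to the uniform probability measure, and $L^q$ norms of Fourier transforms refer to
this measure. As in~\cite{hks20}, we use the random-walk quantities
\begin{equation}\label{eq:eps}
 \eps_0=\frac1\Omega=D^{*2}(o),\qquad
 \eps_j=\sum_{n=0}^\infty\binom{n+j-1}{n}D^{*(n+2)}(o)\quad(1\le j\le4).
\end{equation}
They increase with $j$, and $\eps_4$ is the random-walk square. We also set
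$c_k(x)=1-\cos k\cdot x$, so that $\norm{c_kD}_1=1-\hat D(k)$. We often use that
$t\mapsto\sqrt{1-\cos t}=\sqrt2\,|\sin(t/2)|$ is subadditive.

Second, we define the polymers. A lattice animal is a finite connected subgraph of $\LL$,
possibly a single vertex, and a lattice tree is an animal without cycles. We treat the two models
together: \emph{for the tree model, read ``tree'' for ``animal'' throughout}. Let $|A|$ and $v(A)$
be the numbers of bonds and vertices of $A$. For $z\ge0$, the two-point function, the one-point
function, the susceptibility and the correlation length of order two are given by
\[
 G_z(x)=\sum_{A\ni o,x}z^{|A|},\quad g_z=G_z(o),\quad \chi_z=\sum_xG_z(x),\quad
 \xi_z^2=\frac1{\chi_z}\sum_x|x|^2G_z(x).
\]
The critical point $\zc$ is the radius of convergence of $\chi_z$. It lies in $(0,\infty)$,
because the number of $n$-bond animals containing $o$ is at least $1$ and at most exponential in
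$n$. We write $\asymp$ when the ratio of the two sides is bounded away from $0$ and $\infty$.

\subsection{Main result}

We work under either of the following assumptions:
\begin{itemize}
 \item[(B)] $\LL$ is the BCC lattice and $d\ge9$;
 \item[(S)] $\eps_4\le10^{-3}$.
\end{itemize}
By Lemma~\ref{lem:rw} below, (S) holds on the spread-out lattice for all $d\ge9$ and all $L\ge1$.

\begin{theorem}[Infrared bound]\label{thm:main}
Consider lattice trees or lattice animals under \textup{(B)} or \textup{(S)}, and let
$\mu_z=z\Omega\chi_z/(1+z\Omega\chi_z)$. Then $\zc\Omega g_{\zc}\le1.02$, and
\[
 \frac{0.9\,g_z}{1-\mu_z\hat D(k)}\le\hat G_z(k)\le\frac{1.12\,g_z}{1-\mu_z\hat D(k)}
\]
for all $z\in[0,\zc)$ and all $k$. In particular,
$0<\hat G_z(k)\le2.24\,g_{\zc}/(1-\hat D(k))$ uniformly in $z<\zc$.
\end{theorem}

\begin{corollary}[Mean-field behavior]\label{cor:mf}
Under the same assumptions, the square condition $G_{\zc}^{*4}(o)<\infty$ holds, and
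\[
 \chi_z\asymp(\zc-z)^{-1/2},\qquad\xi_z\asymp(\zc-z)^{-1/4}\qquad\text{as }z\uparrow\zc .
\]
Moreover, if $a_m$ is the number of $m$-bond animals up to translation, then
$\sum_{m\le n}m^2a_m\zc^m\asymp\sqrt n$ as $n\to\infty$.
\end{corollary}

Thus $\gamma=1/2$ and $\nu=1/4$, and the predicted law $a_n\asymp\zc^{-n}n^{-5/2}$ holds in an
averaged sense.

\subsection{Remark}

We point out the limits of these results.
\begin{enumerate}
 \item[(i)] The simple cubic lattice has much larger random-walk loops than the BCC lattice of
 the same dimension. Our estimates do not improve the dimensions in~\cite{fh21} for $\Z^d$.
 \item[(ii)] The quantity $\eps_4$ is infinite when $d\le8$. We prove nothing about those
 dimensions.
 \item[(iii)] We do not prove pointwise asymptotics for $a_n$ or $G_{\zc}(x)$, which are known
 for large $L$ from~\cite{hs92} (for trees) and~\cite{hhs03}, respectively.
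\end{enumerate}

\subsection{Proof of the main result}\label{sec:proof}

The proof is a bootstrap argument, organized as in~\cite{s06,hks20,chk}. We fix $z<\zc$, drop it
from the notation where possible, and let
\begin{equation}\label{eq:lines}
 p=z\Omega g,\qquad\psi=z\Omega\,D*G,\qquad\ph=\delta+\psi .
\end{equation}
These functions are nonnegative and even, and $\mu=1-1/\hat\ph(0)\in[0,1)$. The first two
bootstrap functions are
\[
 f_1(z)=p,\qquad f_2(z)=1+\sup_k\bigl|(1-\mu\hat D(k))\hat\ph(k)-1\bigr| .
\]
If $f_2(z)<2$, then $\hat\ph>0$, and we define even functions $\pi$ and $J$ by
\begin{equation}\label{eq:pi}
 \hat G=g(1+\hat\pi)\hat\ph,\qquad J=pD*(\delta+\pi).
\end{equation}
Their transforms are invariant under the shift by any $k$ with $\hat D(k)=1$, so they are
supported on $\LL$. For such $z$, the third bootstrap function is
\[
 f_3(z)=\sup_{k:\hat D(k)<1}\frac{\norm{c_k\pi}_1}{1-\hat D(k)} .
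\]
If $\hat D(k)=1$, then $c_k$ vanishes on $\LL$, so these $k$ need no attention. We fix
\begin{equation}\label{eq:K}
 K_1=1.02,\qquad K_2=1.1,\qquad K_3=0.09 .
\end{equation}

\begin{proposition}[Continuity and initial conditions]\label{prp:cont}
The functions $f_1,f_2$ are continuous on $[0,\zc)$, and $f_3$ is finite and continuous on
$\{z:f_2(z)<2\}$. Moreover, $f_i(0)<K_i$ for $i=1,2,3$.
\end{proposition}

\begin{proof}
An animal containing $o$ and $x$ has at least a constant times $|x|$ bonds. Hence
$z\mapsto\hat G_z$ is continuous from $[0,\zc)$ into the periodic $C^r$ functions, for every $r$.
This settles $f_1$ and $f_2$. The same continuity holds for $\hat\pi_z$ as long as $\hat\ph_z>0$,
so $z\mapsto|x|^2\pi_z(x)$ is continuous in $\ell^1$. Each $x\in\LL$ is a sum of at most $C|x|$
elements $e\in\Nb$, and $c_k(e)\le\Omega(1-\hat D(k))$. Therefore
$c_k(x)\le C^2\Omega|x|^2(1-\hat D(k))$, which settles $f_3$. Finally, $G_0=\delta$ gives
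$(f_1,f_2,f_3)=(0,1,0)$ at $z=0$.
\end{proof}

\begin{proposition}[Bootstrap argument]\label{prp:boot}
Assume \textup{(B)} or \textup{(S)}. If $z<\zc$ and $f_i(z)\le K_i$ for $i=1,2,3$, then
\[
 f_1(z)\le1.018,\qquad f_2(z)\le1.095,\qquad f_3(z)\le0.085,\qquad\norm{\pi}_1\le0.017,
\]
and $(1-\mu\hat D)\hat\ph\ge0.92$.
\end{proposition}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
By the two propositions, the set of $z$ with $f_i(z)\le K_i$ for all $i$ is nonempty, closed and
open in $[0,\zc)$. Hence it is the whole interval. The bound on $g_{\zc}$ follows by monotone
convergence. The two-sided bound follows from \eqref{eq:pi}, since $0.983\times0.92>0.9$ and
$1.017\times1.095<1.12$. The last claim uses $1-\mu\hat D\ge(1-\hat D)/2$.
\end{proof}

It remains to prove Proposition~\ref{prp:boot}. In Section~\ref{sec:lace} we bound $\pi$ by a few
basic diagrams, and in Section~\ref{sec:f} we bound the $f_i$ in terms of $\pi$. In
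Section~\ref{sec:basic} we bound the basic diagrams by random-walk quantities. In
Section~\ref{sec:end} we insert the numbers, and then prove Corollary~\ref{cor:mf}.

\section{Bounds on the expansion coefficients}\label{sec:lace}

\subsection{The lace expansion}

We recall the expansion of Hara and Slade~\cite{hs90}, which rests on the laces of Brydges and
Spencer~\cite{bs85}. A \emph{rib} is an animal $R$ with two marked vertices, its entry $v$ and
its exit $u$, such that either $u=v$ or $R$ contains two bond-disjoint paths from $v$ to $u$. A
\emph{chain} of length $n\ge0$ from $o$ to $x$ is a sequence of ribs $(R_j,v_j,u_j)_{j=0}^n$ with
$v_0=o$, $u_n=x$ and $v_j-u_{j-1}\in\Nb$. Its weight is $z^{n+\sum_j|R_j|}$. Deleting the bonds
that separate $o$ from $x$ is a weight-preserving bijection from the animals containing $o$ and
$x$ to the chains whose ribs are vertex-disjoint. Thus $G(x)$ is the sum over chains of the weight
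times
\[
 \prod_{0\le s<t\le n}(1+U_{st})=\sum_\Gamma\prod_{st\in\Gamma}U_{st}.
\]
Here $U_{st}=-1$ if $R_s$ and $R_t$ share a vertex, $U_{st}=0$ otherwise, and $\Gamma$ runs over
all sets of pairs $s<t$, which we call edges.

We say that $\Gamma$ is connected if for each $0\le j<n$ it has an edge $st$ with $s\le j<t$. Sort
all $\Gamma$ by the least $m$ for which no edge satisfies $s\le m<t$, and sum over the part of the
chain and of $\Gamma$ beyond $m$. This gives $G=h*\ph$, where $h$ is defined like $G$ but with
connected $\Gamma$ only. We write the contribution of $n=0$ to $h$ as $g(\delta+\pi^{(0)})$.

For a connected $\Gamma$ with $n\ge1$, put $t_0=0$ and
\[
 t_i=\max\{t:st\in\Gamma\text{ for some }s\le t_{i-1}\},\qquad s_i=\min\{s:st_i\in\Gamma\},
\]
until $t_N=n$. The edges $s_it_i$, $1\le i\le N$, form the lace $\mathcal L$ of $\Gamma$, and
\begin{equation}\label{eq:order}
 0=s_1<s_2\le t_1<s_3\le t_2<\dots<s_N\le t_{N-1}<t_N=n .
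\end{equation}
An edge outside $\mathcal L$ is compatible with $\mathcal L$ if adding it to $\mathcal L$ does not
change the lace. The sets $\Gamma$ with lace $\mathcal L$ are exactly those obtained by adding
compatible edges to $\mathcal L$. For $N\ge1$, define $g\pi^{(N)}(x)\ge0$ as the sum, over chains
from $o$ to $x$ and laces with $N$ edges, of the weight times
$\prod_{st\in\mathcal L}(-U_{st})\prod_{st\text{ compatible}}(1+U_{st})$. Then
$h=g\delta+\sum_{N\ge0}(-1)^Ng\pi^{(N)}$. All these identities hold coefficient by coefficient in
$z$, and each $g\pi^{(N)}$ has nonnegative coefficients. We therefore have the following.

\begin{proposition}[Lace expansion~\cite{hs90}]\label{prp:lace}
If $z<\zc$, $f_2(z)<2$ and $\sum_N\norm{\pi^{(N)}}_1<\infty$, then the function in \eqref{eq:pi}
is $\pi=\sum_{N\ge0}(-1)^N\pi^{(N)}$.
\end{proposition}

\subsection{Diagrammatic bounds}

The next lemma is a variant of the bound on bond-disjoint connections in~\cite{hs90}. It produces
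only one factor $g$, whatever the number of paths. This matters because $g$ is not close to $1$.

\begin{lemma}\label{lem:paths}
Fix vertices $v,x_1,y_1,\dots,x_m,y_m$ with $x_i\in\{v,y_1,\dots,y_{i-1}\}$, and fix
$I\subset\{1,\dots,m\}$. Let $\mathcal E$ be the set of animals that contain bond-disjoint paths
$\omega_i$ from $x_i$ to $y_i$, where $\omega_i$ has positive length for $i\in I$. If $\Phi\ge0$
is nonincreasing under inclusion, then
\[
 \sum_{A\in\mathcal E}z^{|A|}\Phi(A)\le\sum_{A^\circ\ni v}z^{|A^\circ|}\Phi(A^\circ)
 \prod_{i\in I}\psi(y_i-x_i)\prod_{i\notin I}\ph(y_i-x_i).
\]
In particular, $G\le g\ph$ and $\psi\le pD*\ph$.
\end{lemma}

\begin{proof}
Given $A\in\mathcal E$, start with $A^\circ=\{v\}$. For each $\omega_i$ of positive length, set
its first bond aside and let $A^i$ be the rest of the path. These pieces cover all vertices of the
paths. As long as a bond of $A$ is unassigned, some unassigned bond touches a piece, because $A$
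is connected; add it to that piece. In the end, $A$ is the bond-disjoint union of the \emph{core}
$A^\circ$, the first bonds and the animals $A^i$. These data determine $A$, and
$\Phi(A)\le\Phi(A^\circ)$. Summing $z^{1+|A^i|}$ freely over the first bond and $A^i$ gives
$\psi(y_i-x_i)$, while a path of length zero gives $\delta(y_i-x_i)$.
\end{proof}

Let $F=\psi*\ph^{*2}$. The unweighted basic diagrams are
\[
 T=\norm{F}_\infty,\quad\Lambda=\norm{F}_4,\quad S_1=\norm{\psi*\ph^{*3}}_\infty,\quad
 S_2=\norm{\psi^{*2}*\ph^{*2}}_\infty,\quad Q=\norm{\ph^{*4}-\delta}_\infty .
\]
Fix $k$ and write $c=c_k$, noting that $c\psi=c\ph$. The weighted basic diagrams are
\[
 X=\sum_xc(x)\ph(x)\ph^{*2}(x),\quad
 W=\norm{(c\psi)*\ph^{*2}}_\infty\vee\norm{\psi*(c\ph^{*2})}_\infty,\quad
 Z=\norm{(c\psi)*\ph}_4,
\]
where $c\ph^{*2}$ is the pointwise product of $c$ and $\ph^{*2}$. Finally, set
\begin{align*}
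 \alpha&=(1+T)S_1+\bigl((1+T)^2+3T\bigr)S_2,\\
 Y&=TX\bigl(S_1+(1+T)S_2\bigr)+\tfrac12W(S_1^2+S_2^2)+T\Lambda Z\sqrt{S_2}.
\end{align*}

\begin{lemma}\label{lem:diagrams}
We have $\norm{\pi^{(0)}}_1\le\frac12\psi^{*2}(o)$ and
$\norm{\pi^{(N)}}_1\le(1+T)^2T\alpha^{N-1}$ for $N\ge1$. Moreover,
\begin{align*}
 \norm{c\pi^{(0)}}_1&\le X/4,\\
 \norm{c\pi^{(1)}}_1&\le X+\Bigl(\sqrt{(2T+T^2)W}+2\sqrt{(1+T)TX}\Bigr)^2,\\
 \norm{c\pi^{(N)}}_1&\le(1+T)^2\alpha^{N-2}
 \Bigl(N\sqrt{\alpha W}+(N-1)\sqrt Y+2\sqrt{\alpha TX}\Bigr)^2\qquad(N\ge2).
\end{align*}
\end{lemma}

The proof is given in Appendix~\ref{app:diagrams}.

\section{Bounds on the bootstrap functions}\label{sec:f}

From \eqref{eq:lines} and \eqref{eq:pi} we get $\hat\psi=\hat J\hat\ph$, so that
\begin{equation}\label{eq:J}
 \hat\ph=\frac1{1-\hat J},\qquad\mu=\hat J(0)=p(1+\hat\pi(0)).
\end{equation}

\begin{lemma}\label{lem:f}
Suppose that $f_2(z)<2$, $\norm{\pi}_1\le\beta_0<1$ and $f_3(z)\le\beta_1$, and that
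$t=\beta_1/(1-\beta_0)<1$. Then
\[
 p\le\frac\mu{1-\beta_0},\qquad\frac1{1+t}\le(1-\mu\hat D)\hat\ph\le\frac1{1-t}.
\]
In particular, $f_1(z)\le1/(1-\beta_0)$ and $f_2(z)\le1/(1-t)$.
\end{lemma}

\begin{proof}
The bound on $p$ follows from \eqref{eq:J}. By the same identities,
\[
 1/\hat\ph(k)=1-\mu\hat D(k)+p\hat D(k)\bigl(\hat\pi(0)-\hat\pi(k)\bigr).
\]
The modulus of the last term is at most
$p\beta_1(1-\hat D(k))\le t\mu(1-\hat D(k))\le t(1-\mu\hat D(k))$.
\end{proof}

\section{Bounds on the basic diagrams by random-walk quantities}\label{sec:basic}

\subsection{Unweighted diagrams}

Let $e_0=K_1\eps_0$ and $e_j=K_1^2K_2^j\eps_j$ for $1\le j\le4$.

\begin{lemma}\label{lem:unweighted}
If $f_1(z)\le K_1$ and $f_2(z)\le K_2$, then
\begin{gather*}
 T\le\sum_{j=0}^3e_j,\qquad S_1\le\sum_{j=0}^4e_j,\qquad S_2\le e_4,\qquad\psi^{*2}(o)\le e_2,\\
 Q\le4e_0+4e_1+3e_2+2e_3+e_4,\qquad
 \Lambda\le K_1\eps_0^{3/4}+K_1^2\sum_{j=1}^3K_2^j\eps_{j+1}^{3/4}.
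\end{gather*}
\end{lemma}

\begin{proof}
For real $s>0$, the binomial series gives
\[
 I(s):=\int\frac{\hat D^2}{(1-\mu\hat D)^s}
 =\sum_{n=0}^\infty\binom{n+s-1}n\mu^nD^{*(n+2)}(o).
\]
Thus $I$ is nondecreasing and $I(j)\le\eps_j$. Since $0<\hat\ph\le K_2/(1-\mu\hat D)$,
\begin{equation}\label{eq:ej}
 p^2\norm{D^{*2}*\ph^{*j}}_\infty\le e_j\qquad(1\le j\le4).
\end{equation}
With $\psi\le pD*\ph$, this bounds $S_2$ and $\psi^{*2}(o)$. Next, the identity
$\ph^{*n}=\delta+\sum_{j=0}^{n-1}\psi*\ph^{*j}$ yields
\begin{equation}\label{eq:peel}
 \psi*\ph^{*(n-1)}\le pD*\ph^{*n}\le pD+p^2\sum_{j=1}^nD^{*2}*\ph^{*j}.
\end{equation}
The right side is at most $e_0+\dots+e_n$, which bounds $T$, $S_1$ and $Q$. For $\Lambda$, use
\eqref{eq:peel} with $n=3$ and $\norm{D}_4=\eps_0^{3/4}$. For $j\le3$, the Hausdorff--Young
inequality and $|\hat D|^{8/3}\le\hat D^2$ give
$\norm{D^{*2}*\ph^{*j}}_4\le K_2^jI(4j/3)^{3/4}\le K_2^j\eps_{j+1}^{3/4}$.
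\end{proof}

\subsection{Weighted diagrams}

The next lemma is the central estimate of the paper. It uses only that $\psi\ge0$, that $\psi$
and $J$ are even and summable, and that $\hat\ph=(1-\hat J)^{-1}>0$. Let
\[
 \rho(l)=\norm{c_lJ}_1,\qquad\kappa=\sup_l\rho(l)\hat\ph(l),\qquad
 w=\sum_xc(x)J(x)\ph^{*4}(x),
\]
and abbreviate $\rho=\rho(k)$.

\begin{lemma}\label{lem:convex}
If $\hat\ph>0$, then
\begin{align}
 X&\le w/2,\label{eq:X}\\
 \norm{(c\psi)*\ph^{*2}}_\infty&\le\norm{cJ}_\infty+\rho Q+w,\label{eq:W1}\\
 \norm{\psi*(c\ph^{*2})}_\infty&\le2\rho S_1+2\norm{J}_1w,\label{eq:W2}\\
 Z&\le(1+Q)^{1/4}\bigl(\rho\sqrt{1+Q}+\sqrt{2\kappa\rho w}\bigr).\label{eq:Z}
\end{align}
\end{lemma}

\begin{proof}
We first prove \eqref{eq:X}, by a computation of Stroock--Varopoulos type. Since
$2c(x)=|e^{ik\cdot x}-1|^2$, Parseval's identity gives, for real even summable $f$ and $h$,
\[
 \sum_xc(x)f(x)h(x)=\frac12\int\bigl(\hat f(l+k)-\hat f(l)\bigr)\bigl(\hat h(l+k)-\hat h(l)\bigr),
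\]
where $l$ is the integration variable. Write $a=\hat\ph(l)$ and $b=\hat\ph(l+k)$. Then
$\hat J(l+k)-\hat J(l)=(b-a)/(ab)$, and so
\begin{equation}\label{eq:wX}
 X=\frac12\int(b-a)^2(a+b),\qquad w=\frac12\int(b-a)^2(a+b)\Bigl(\frac ab+\frac ba\Bigr).
\end{equation}
As $a/b+b/a\ge2$, this proves \eqref{eq:X}.

Next, for $j=1,2$, define $P_j$ by
\begin{equation}\label{eq:P}
 c\ph^{*j}=j\,(cJ)*\ph^{*(j+1)}-P_j .
\end{equation}
Let $\Theta_j(t)=(1-t)^{-j}$, $t=\hat J(l)$ and $t_\pm=\hat J(l\pm k)$; all three numbers are less
than $1$. Using $\widehat{cf}(l)=\hat f(l)-\frac12(\hat f(l+k)+\hat f(l-k))$, we find
\begin{equation}\label{eq:Phat}
 \hat P_j(l)=\frac12\sum_\pm\Bigl(\Theta_j(t_\pm)-\Theta_j(t)-\Theta_j'(t)(t_\pm-t)\Bigr)\ge0,
\end{equation}
because $\Theta_j$ is convex on $(-\infty,1)$. On the other hand, the left side of \eqref{eq:P} is
nonnegative. Convolving \eqref{eq:P} with $\ph^{*(3-j)}$ and evaluating at $o$ therefore gives
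\[
 \int\hat P_j\hat\ph^{3-j}\le jw .
\]
By Fourier inversion and $|\hat\psi|=|\hat J|\hat\ph\le\norm{J}_1\hat\ph$, it follows that
\[
 \norm{P_1*\ph^{*2}}_\infty\le w,\qquad\norm{P_2*\psi}_\infty\le2\norm{J}_1w .
\]
We also have $\norm{(cJ)*\ph^{*4}}_\infty\le\norm{cJ}_\infty+\rho Q$ and
$\norm{(cJ)*\ph^{*3}*\psi}_\infty\le\rho S_1$. Together with \eqref{eq:P}, these prove
\eqref{eq:W1} and \eqref{eq:W2}.

Finally, we prove \eqref{eq:Z}. By \eqref{eq:Phat}, $\hat P_1(l)=\frac12(q(l)+q(-l))$ with
\[
 q(l)=a^2b\,\bigl(\hat J(l+k)-\hat J(l)\bigr)^2=(b-a)^2/b .
\]
Since $|\cos((l+k)\cdot x)-\cos(l\cdot x)|^2=c_k(x)c_{2l+k}(x)$, the Cauchy--Schwarz inequality
(used in the same way in \cite[Lemma~5.7]{s06}) gives
\[
 \bigl(\hat J(l+k)-\hat J(l)\bigr)^2\le\rho(k)\rho(2l+k)\le2\rho(k)\bigl(\rho(l)+\rho(l+k)\bigr).
\]
Hence $q\le2\kappa\rho\,a(a+b)$. The substitution $l\mapsto-l-k$ exchanges $a$ and $b$, so by
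\eqref{eq:wX},
\[
 \norm{P_1}_2^2\le\int q^2\le2\kappa\rho\int(b-a)^2(a+b)\frac ab=2\kappa\rho w .
\]
Now $\norm{\ph^{*2}}_2^2=\norm{\hat\ph}_4^4=\ph^{*4}(o)\le1+Q$, so \eqref{eq:P} implies
$\norm{c\ph}_2\le\rho\sqrt{1+Q}+\sqrt{2\kappa\rho w}$. By the Hausdorff--Young and H\"older
inequalities, $Z\le\norm{\widehat{c\ph}\,\hat\ph}_{4/3}\le\norm{c\ph}_2\norm{\hat\ph}_4$, which
proves \eqref{eq:Z}.
\end{proof}

Let $\eps_*$ be a constant such that $\norm{c_kD}_\infty\le\eps_*(1-\hat D(k))$ for all $k$. Since
$\Nb=-\Nb$, we may always take $\eps_*=1/2$. Under (B), we may take $\eps_*=0.0215$ by
Lemma~\ref{lem:rw}. Set $\beta_0=0.017$ and $M=1.127$, so that
$M\ge(1+\beta_0+K_3)/(1-\beta_0)$, and define
\[
 \bar w=\begin{cases}e_1+e_2+e_3+e_4+K_1(\beta_0+K_3)Q&\text{under (B)},\\
 MQ&\text{under (S)}.\end{cases}
\]

\begin{lemma}\label{lem:weighted}
If $f_i(z)\le K_i$ for $i=1,2,3$ and $\norm{\pi}_1\le\beta_0$, then, for $\hat D(k)<1$,
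\begin{gather*}
 \frac X{1-\hat D(k)}\le\frac{\bar w}2,\qquad
 \frac Z{1-\hat D(k)}\le M(1+Q)^{1/4}\bigl(\sqrt{1+Q}+\sqrt{2K_2\bar w}\bigr),\\
 \frac W{1-\hat D(k)}\le
 \Bigl(K_1\bigl(\eps_*+2\eps_*\beta_0+2\eps_0K_3\bigr)+MQ+\bar w\Bigr)\vee
 \Bigl(2MS_1+2K_1(1+\beta_0)\bar w\Bigr).
\end{gather*}
\end{lemma}

\begin{proof}
We bound the quantities that appear in Lemma~\ref{lem:convex}. We have $|J|\le pD+pD*|\pi|$, and
hence $\norm{J}_1\le K_1(1+\beta_0)$. For even nonnegative $f$ and $h$,
\[
 \norm{c(f*h)}_1=\hat f(0)\hat h(0)-\hat f(k)\hat h(k)
 \le\norm{cf}_1\norm{h}_1+\norm{f}_1\norm{ch}_1 .
\]
Therefore
\begin{equation}\label{eq:Dpi}
 \norm{c(D*|\pi|)}_1\le(\beta_0+K_3)(1-\hat D(k)).
\end{equation}
Since $p\le\mu/(1-\beta_0)$, this gives $\rho(l)\le M\mu(1-\hat D(l))\le M(1-\mu\hat D(l))$ for
every $l$. Thus $\rho\le M(1-\hat D(k))$ and $\kappa\le MK_2$. The inequality
$c(x+y)\le2c(x)+2c(y)$ gives
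\[
 \norm{cJ}_\infty\le K_1(\eps_*+2\eps_*\beta_0+2\eps_0K_3)(1-\hat D(k)).
\]
It remains to show that $w\le\bar w(1-\hat D(k))$. Since $c(o)=0$, we always have $w\le\rho Q$,
which suffices under (S). On the BCC lattice, $\ph^{*4}$ is constant on $\Nb$ by reflection
symmetry. Hence the term $pD$ in $J$ contributes $(1-\hat D(k))\,p(D*\ph^{*4})(o)$ to $w$. By
\eqref{eq:ej}, \eqref{eq:peel} and $D(o)=0$, this is at most $(1-\hat D(k))(e_1+\dots+e_4)$. By
\eqref{eq:Dpi}, the term $pD*\pi$ contributes at most $K_1(\beta_0+K_3)Q(1-\hat D(k))$.
\end{proof}

\section{Closing the bootstrap argument}\label{sec:end}

\subsection{Proof of Proposition~\ref{prp:boot}}

We use the constants \eqref{eq:K}. The values of $\eps_j$ come from Lemma~\ref{lem:rw} under (B),
and from $\eps_j\le\eps_4\le10^{-3}$ under (S). Each entry of Table~\ref{tab} is an upper bound
obtained from earlier entries and rounded up. All the formulas involved are increasing in their
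arguments.

\begin{table}[ht]
\centering
\begin{tabular}{|l|l|l||l|l|l|}
\hline
Unweighted&(B)&(S)&Weighted&(B)&(S)\\
\hline
$e_0$&0.00200&0.00102&$w$&0.0374&0.0190\\
$e_1$&0.00247&0.00115&$X$&0.0187&0.0095\\
$e_2$&0.00342&0.00126&$W$&0.152&0.566\\
$e_3$&0.00599&0.00139&$Z$&1.51&1.38\\
$e_4$&0.01894&0.00153&$Y$&0.00041&0.000021\\
$T$&0.0139&0.0049&$\norm{c\pi^{(0)}}_1$&0.0047&0.0024\\
$S_1$&0.0329&0.0064&$\norm{c\pi^{(1)}}_1$&0.0283&0.0173\\
$S_2$&0.0190&0.0016&$\sum_{N\ge2}\norm{c\pi^{(N)}}_1$&0.0510&0.0206\\
$Q$&0.0591&0.0168&&&\\
$\Lambda$&0.096&0.028&&&\\
$\alpha$&0.0537&0.0081&&&\\
$\sum_N\norm{\pi^{(N)}}_1$&0.0169&0.0057&$\sum_N\norm{c\pi^{(N)}}_1$&0.0840&0.0403\\
\hline
\end{tabular}
\caption{Upper bounds. The weighted quantities are divided by $1-\hat D(k)$.}\label{tab}
\end{table}

The left half of the table follows from Lemmas~\ref{lem:unweighted} and~\ref{lem:diagrams}. Its
last entry is $e_2/2+(1+T)^2T/(1-\alpha)$. Hence Proposition~\ref{prp:lace} applies and
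$\norm{\pi}_1\le\beta_0$. We may now use Lemma~\ref{lem:weighted}, which together with
Lemma~\ref{lem:diagrams} gives the right half. For the sum over $N\ge2$, write the bracket in
Lemma~\ref{lem:diagrams}, divided by $(1-\hat D(k))^{1/2}$, as $B+(N-2)B'$. The sum is then at
most
\[
 (1+T)^2\biggl(\frac{B^2}{1-\alpha}+\frac{2BB'\alpha}{(1-\alpha)^2}
 +\frac{B'^2\alpha(1+\alpha)}{(1-\alpha)^3}\biggr),
\]
with $B\le0.2086$, $B'\le0.1107$ under (B), and $B\le0.1413$, $B'\le0.0723$ under (S).

In both cases, $f_3(z)\le0.085$. We apply Lemma~\ref{lem:f} with $\beta_1=0.085$, so that
$t\le0.0865$. This gives $f_1(z)\le1.018$, $f_2(z)\le1.095$ and $(1-\mu\hat D)\hat\ph\ge0.92$.
\qed

\subsection{Proof of Corollary~\ref{cor:mf}}

We now know that the bounds in Table~\ref{tab} hold for every $z<\zc$. By $G\le g\ph$ and monotone
convergence, $G_{\zc}^{*4}(o)\le1.06\,g_{\zc}^4<\infty$.

For $\chi_z$, we follow the differential-inequality argument of~\cite{bfg86,th87}. We include the
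details because we work on a general lattice. Let $\tilde\chi=\sum_{A\ni o}v(A)^2z^{|A|}$. Since
$\chi=\sum_{A\ni o}v(A)z^{|A|}$ and $v(A)-1\le|A|\le\Omega v(A)/2$,
\begin{equation}\label{eq:dchi}
 \tilde\chi-\chi\le z\,\frac{d\chi}{dz}\le\frac\Omega2\tilde\chi .
\end{equation}
An animal containing $o,x,y$ contains bond-disjoint paths from a common vertex to these three
points. Distributing the other bonds among the paths as in Lemma~\ref{lem:paths}, we get
$\tilde\chi\le\chi^3$. This bound and \eqref{eq:dchi} remain true if all sums are restricted to
$|A|\le n$, so the restricted susceptibility satisfies $-\frac d{dz}\chi^{-2}\le\Omega/z$.
Integrate from $z$ to $z'>\zc$, let $n\to\infty$, and then let $z'\downarrow\zc$. The result is
\begin{equation}\label{eq:lower}
 \chi_z^{-2}\le\Omega\log(\zc/z).
\end{equation}

For the opposite bound, call $(e,A,x)$ an \emph{arm} if $e\in\Nb$ and $A$ is an animal containing
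$e$ and $x$, and give it the weight $z^{1+|A|}$. The arms have total weight $\hat\psi(0)$. By
Lemma~\ref{lem:paths}, those with $y\in A$ have total weight at most
$\hat\ph(0)\,p(D*\ph^{*2})(y)$. Take an ordered triple of arms that avoid $o$ and each other, and
join them to $o$ by the bonds $\{o,e\}$. This produces an animal with three marked vertices. Its
translation class determines the triple, because $o$ is the only vertex that lies on every path
between any two of the marked vertices. These translation classes have total weight at most
$\tilde\chi$. By a union bound, \eqref{eq:ej} and \eqref{eq:peel},
\[
 \tilde\chi\ge\hat\psi(0)^3-3\hat\ph(0)^3
 \Bigl(p(D*\ph^{*2})(o)+\norm{pD*\ph^{*2}}_2^2\Bigr)
 \ge\hat\psi(0)^3-3(e_0+e_1+e_2+e_4)\hat\ph(0)^3 .
\]
Here $3(e_0+e_1+e_2+e_4)<0.1$, and $\hat\psi(0)=\hat\ph(0)-1=z\Omega\chi$ diverges at $\zc$ by
\eqref{eq:lower}. So \eqref{eq:dchi} shows that $-\frac d{dz}\chi^{-2}$ is bounded below by a
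positive constant near $\zc$. Integrating up to $\zc$ and using \eqref{eq:lower}, we obtain
$\chi_z\asymp(\zc-z)^{-1/2}$.

Next, let $\sigma^2=\sum_x|x|^2D(x)$. Letting $k\to0$ along the coordinate axes in
$\norm{c_k\pi}_1\le0.085(1-\hat D(k))$ gives $\sum_x|x|^2|\pi(x)|\le0.085\sigma^2$. By
\eqref{eq:pi} and \eqref{eq:J},
\[
 \xi^2=\frac{\sum_x|x|^2\pi(x)}{1+\hat\pi(0)}
 +p\hat\ph(0)\Bigl((1+\hat\pi(0))\sigma^2+\sum_x|x|^2\pi(x)\Bigr).
\]
The first term is bounded, and the last bracket lies between $0.89\sigma^2$ and $1.11\sigma^2$.
Hence $\xi_z^2\asymp\chi_z$ near $\zc$.

Finally, write $\chi_{\zc e^{-t}}=\sum_mb_me^{-tm}=:b(t)$. Then $b_m\asymp m^2a_m\zc^m$ for
$m\ge1$, and $b(t)\asymp t^{-1/2}$ as $t\downarrow0$. For every $\tau>0$,
\[
 b(\tau/n)-e^{-\tau/2}b(\tau/2n)\le\sum_{m\le n}b_m\le e\,b(1/n).
\]
Fixing a large $\tau$ proves the last claim. \qed

\appendix

\section{Random-walk estimates}

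\begin{lemma}\label{lem:rw}
Let $d\ge9$.
\begin{enumerate}
 \item[\textup{(i)}] On the BCC lattice, $\eps_0,\dots,\eps_4$ are at most $0.00196$, $0.00215$,
 $0.00271$, $0.00432$ and $0.01243$, respectively, and one may take $\eps_*=0.0215$.
 \item[\textup{(ii)}] On the spread-out lattice with any $L\ge1$, we have $\eps_4\le10^{-3}$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) As in~\cite{hks20}, the coordinates of the walk are independent. So $D^{*n}(o)=0$ for odd $n$,
and $D^{*2m}(o)=u_m^d\le u_m^9$, where $u_m=\binom{2m}m4^{-m}\le(\pi m)^{-1/2}$. For $m=1,2,3,4$,
the number $10^6u_m^9$ is at most $1953.2$, $146.7$, $28.5$, $8.6$. The coefficient of
$D^{*2m}(o)$ in $\eps_j$ is $\binom{2m+j-3}{j-1}\le(2m)^{j-1}/(j-1)!$. By convexity, the terms
with $m\ge5$ sum to at most
\[
 \frac{2^{j-1}}{(j-1)!\,\pi^{9/2}}\int_{9/2}^\infty s^{j-11/2}\,ds .
\]
In units of $10^{-6}$, for $j=1,2,3,4$, the first four terms contribute at most $2137$, $2596$,
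$3502$, $5141$, and the tails at most $9$, $108$, $810$, $7282$. This proves the bounds on
$\eps_j$.

For $\eps_*$, it suffices to show that $c_k(x)\le(d+2)(1-\hat D(k))$ for $x\in\Nb$, since
$(d+2)2^{-d}\le0.0215$. Recall that $\hat D(k)=\prod_j\cos k_j$. If $\hat D(k)\le0$, the claim
follows from $c_k\le2$. Otherwise we use the parity reduction of \cite[Proposition~3.2]{chk}. The
number of indices $j$ with $\cos k_j<0$ is even, so adding $\pi$ to these $k_j$ changes neither
$\hat D(k)$ nor $c_k(x)$. We may thus assume that every $\cos k_j$ is positive. With
$s=\sum_j(1-\cos k_j)$, we have $\hat D(k)\le e^{-s}\le1/(1+s)$, and therefore
\[
 c_k(x)\le\min\{ds,2\}\le(d+2)\frac s{1+s}\le(d+2)(1-\hat D(k)).
\]

(ii) Let $\tilde D=\theta\delta+(1-\theta)D$, with $\theta=(2L+1)^{-d}$, be the uniform
distribution on $\{-L,\dots,L\}^d$. Then $D\le\tilde D/(1-\theta)$ and
$\sum_nD^{*n}=(1-\theta)\sum_n\tilde D^{*n}$. Since $\eps_4$ is the value at $o$ of
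$D^{*2}*(\sum_nD^{*n})^{*4}$, it is at most $\sum_{n\ge2}\binom{n+1}3\tilde D^{*n}(o)$. Mattner and
Roos~\cite{mr08} proved that, for $\ell\ge2$ and $n\ne2$, the $n$-fold convolution of the uniform
distribution on $\ell$ consecutive integers has maximum less than $\sqrt{6/(\pi(\ell^2-1)n)}$. For
$n=2$ the maximum is $1/\ell$. With $\ell=2L+1\ge3$, both bounds are below $1/(2\sqrt n)$. Hence
$\tilde D^{*n}(o)\le(2\sqrt n)^{-9}$ for $n\ge2$, and
\[
 \eps_4\le\frac1{6\cdot2^9}\sum_{n\ge2}n^{-3/2}\le\frac2{3072}<10^{-3}.\qedhere
\]
\end{proof}

\section{Proof of Lemma~\ref{lem:diagrams}}\label{app:diagrams}

For $N=0$, apply the construction in Lemma~\ref{lem:paths} to two bond-disjoint paths from $o$ to
$x\ne o$. Exchanging the two paths gives a second, different decomposition of the same animal, so
$\pi^{(0)}\le\psi^2/2$. Since $\ph^{*2}\ge2\psi$, both bounds on $\pi^{(0)}$ follow. From now on,
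$N\ge1$.

\subsection{A ladder bound}

Define
\[
 V(v,u,y)=\delta(u-v)\delta(y-v)+\psi(u-v)\ph(y-v)\ph(u-y).
\]
Its total mass, with one argument fixed, is at most $1+T$. If $V$ is multiplied by $c$ evaluated at
the difference of any two of its arguments, the mass is at most $X$. Define five functions of
$(a,b,a',b')$ by
\begin{align*}
 H_1&=\sum_{u,v}V(a,u,b')\,\psi(v-u)\,V(v,a',b),\\
 H_2&=\delta(b'-b)\sum_yV(a,a',y)\,\ph(b-y),\\
 H_3&=\psi(b-a)\,\psi(b'-a)\,\psi(a'-b)\,\psi(b'-a'),\\
 H_4&=\ph(b-a)\,\psi(a'-a)\,\psi(b'-b)\,\ph(b'-a'),\\
 H_5&=\ph(b'-a)\,\psi(a'-a)\,\psi(b'-b)\,\ph(a'-b).
\end{align*}
We claim that
\begin{multline}\label{eq:ladder}
 \pi^{(N)}(x)\le\sum V(o,a_0',b_0')\prod_{i=1}^N\psi(a_i-a_{i-1}')\,\ph^{*2}(b_i-b_{i-1}')\\
 \times\prod_{i=1}^{N-1}H_{\sigma_i}(a_i,b_i,a_i',b_i')\;V(a_N,x,b_N),
\end{multline}
where the sum is over the \emph{types} $\sigma_i\in\{1,\dots,5\}$ and over all vertices other than
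$o$ and $x$.

Fix a lace and put $s_{N+1}=n$. By \eqref{eq:order}, $\{1,\dots,n\}$ splits into the nonempty
intervals $(t_{i-1},s_{i+1}]$, $1\le i\le N$, and the possibly empty intervals $(s_{i+1},t_i]$,
$1\le i<N$. Every edge with both ends in $(t_{i-1},t_i]$ is compatible with the lace, because
adding it changes none of the $t_j$ or $s_j$. We keep the condition that ribs in the same interval
are disjoint, and we drop all other avoidance conditions. For each $i$, we choose a common vertex
$y_i$ of $R_{s_i}$ and $R_{t_i}$, and sum over it. The ribs that carry these marks are $R_0$ and
the last rib of each nonempty interval. We apply Lemma~\ref{lem:paths} to each of them, with $v$
its entry and $\Phi$ the indicator that it avoids the other ribs of its interval (and $\Phi=1$ for
$R_0$). The paths are chosen as follows.

Let the rib have entry $v$ and exit $u$. If $u\ne v$, let $C$ be the union of two bond-disjoint
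paths from $v$ to $u$. If $u=v$, let $C=\{v\}$.

\emph{One mark $y$.} Take a shortest path in the rib from $C$ to $y$, and let $b$ be its starting
point. Splitting a path of $C$ at $b$ gives the factor $V(v,u,b)\ph(y-b)$.

\emph{Two marks.} This happens when $s_{i+1}=t_i$, and the marks are $y_i$ and $y_{i+1}$. Write
$a=v$ and $a'=u$. Take a shortest path $\omega$ from $C$ to $y_i$, and then a shortest path from
$C\cup\omega$ to $y_{i+1}$, starting at $b'$. If $b'\in\omega$, set $b=b'$; this gives $H_2$.
Otherwise, let $b$ be the starting point of $\omega$, so that $b$ and $b'$ are distinct vertices of
$C$. If one of the two paths of $C$ contains both, we get $H_4$ or $H_5$, according to their order
along it. If not, they are interior points of different paths, and we get $H_3$. In every case,
the remaining two paths give $\ph(y_i-b)\ph(y_{i+1}-b')$.

It remains to sum over the cores and the unmarked ribs. The core of $R_0$ gives $g$, which cancels
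the factor $g$ in the definition of $\pi^{(N)}$. For a nonempty interval $(s,t]$, the ribs
$R_{s+1},\dots,R_{t-1}$ and the core of $R_t$ form a chain of disjoint ribs from $v_{s+1}$ to
$v_t$. Summing over it, including its length and the bond $\{u_s,v_{s+1}\}$, gives at most
$\psi(v_t-u_s)$.

Now let $a_i=v_{s_{i+1}}$ and $a_i'=u_{t_i}$. Let $b_i$ be the start of the last path to $y_i$ in
$R_{t_i}$, and let $b_i'$ be the start of the last path to $y_{i+1}$ in $R_{s_{i+1}}$. The interval
$(t_{i-1},s_{i+1}]$ gives $\psi(a_i-a_{i-1}')$, and the sum over $y_i$ gives
$\ph^{*2}(b_i-b_{i-1}')$. If $s_{i+1}<t_i$, these two ribs and the interval $(s_{i+1},t_i]$ give
$H_1$. This proves \eqref{eq:ladder}.

\subsection{The unweighted sum}

Sum \eqref{eq:ladder} over $x$. We use as variables $r_i=b_i-a_i$, $r_i'=b_i'-a_i'$, and the
successive increments of $o,a_0',a_1,a_1',\dots,a_N,x$. Summing over the increments leaves
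\begin{equation}\label{eq:transfer}
 \sum_{\sigma,r,r'}V_0(r_0')\,F(r_1-r_0')\,h_{\sigma_1}(r_1,r_1')\,F(r_2-r_1')\cdots
 F(r_N-r_{N-1}')\,V_1(r_N),
\end{equation}
where $V_0$ and $V_1$ have mass at most $1+T$, and
$h_\sigma(r,r')=\sum_{a'}H_\sigma(o,r,a',a'+r')$. For every $y$,
\begin{equation}\label{eq:alpha}
 \sum_{r,r'}F(r-y)h_\sigma(r,r')\le\alpha_\sigma,\qquad
 \sum_{r,r'}h_\sigma(r,r')F(r'-y)\le\alpha_\sigma,
\end{equation}
with $\alpha_1=(1+T)^2S_2$, $\alpha_2=(1+T)S_1$ and $\alpha_3=\alpha_4=\alpha_5=TS_2$. Indeed, for
$\sigma=1,2$, fix the displacements inside each factor $V$. The remaining line $\psi$ or $\ph$ is
then convolved with $F$, which gives at most $S_2$ or $S_1$. For $\sigma\ge3$, use $F\le T$ and
the fact that $h_\sigma$ has mass at most $(\psi^{*2}*\ph^{*2})(o)\le S_2$.

Since $\sum_\sigma\alpha_\sigma=\alpha$, bounding one factor $F$ by $T$ and using \eqref{eq:alpha}
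$N-1$ times gives $\norm{\pi^{(N)}}_1\le(1+T)^2T\alpha^{N-1}$.

\subsection{The weighted sum}

Given the types, we choose a route from $o$ to $x$ through the ladder \eqref{eq:ladder}. It starts
with $o\to a_0'$. It crosses the $i$th pair of lines by $a_{i-1}'\to a_i$ or $b_{i-1}'\to b_i$,
according to where it stands. It crosses $H_\sigma$ by
\[
 a\to b'\ \text{ or }\ b\to a'\quad(\sigma=1,3),\qquad
 a\to a'\ \text{ or }\ b\to b'\quad(\sigma=2,4,5),
\]
and it ends with a step from $a_N$ or $b_N$ to $x$. Thus $x$ is the sum of $2N+1$ increments
$\Delta_j$, and $\sqrt{c(x)}\le\sum_j\sqrt{c(\Delta_j)}$. By Minkowski's inequality,
$\norm{c\pi^{(N)}}_1^{1/2}\le\sum_jE_j^{1/2}$, where $E_j$ is the sum of \eqref{eq:ladder} over
$x$ with the extra factor $c(\Delta_j)$. There are three cases.

\emph{The first or last step.} One of $V_0,V_1$ now has mass at most $X$. Hence
$E_j\le(1+T)TX\alpha^{N-1}$.

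\emph{One of the $N$ pairs of lines.} One factor $F$ in \eqref{eq:transfer} is replaced by
$(c\psi)*\ph^{*2}$ or $\psi*(c\ph^{*2})$, which we bound by $W$. We use the first inequality in
\eqref{eq:alpha} to its left and the second to its right. Hence $E_j\le(1+T)^2W\alpha^{N-1}$.

\emph{One of the $N-1$ factors $H_\sigma$.} Let $h_\sigma^c$ be $h_\sigma$ with the weight
inserted. Let $Y_\sigma$ be the supremum, over $y,y'$ and the two possible crossings, of
\[
 \sum_{r,r'}F(r-y)\,h_\sigma^c(r,r')\,F(r'-y').
\]
By \eqref{eq:alpha}, $E_j\le(1+T)^2\alpha^{N-2}\sum_\sigma Y_\sigma$. We now bound each
$Y_\sigma$.
\begin{itemize}
 \item For $\sigma=1,2$, the weight either vanishes or falls inside one factor $V$. Bounding one
 $F$ by $T$ and arguing as for \eqref{eq:alpha}, we get $Y_1\le TX(1+T)S_2$ and $Y_2\le TXS_1$.
 \item For $\sigma=3,4$, the sum over $a'$ of the two middle factors of $H_\sigma$, one of which
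 is weighted, is at most $\norm{(c\psi)*\psi}_\infty\le W/2$. Hence
 $h_3^c\le\frac12W\psi(r)\psi(r')$ and $h_4^c\le\frac12W\ph(r)\ph(r')$. This gives
 $Y_3\le\frac12WS_2^2$ and $Y_4\le\frac12WS_1^2$.
 \item For $\sigma=5$, bound $F(r'-y')$ by $T$ and sum over $a'$ and $b'$ separately. By H\"older's
 inequality and $\norm{\psi*\ph}_2^2\le S_2$,
 \[
  Y_5\le T\sup_y\sum_rF(r-y)\,\bigl((c\psi)*\ph\bigr)(r)\,(\psi*\ph)(r)\le T\Lambda Z\sqrt{S_2}.
 \]
\end{itemize}
Thus $\sum_\sigma Y_\sigma\le Y$, and adding the square roots proves the bound for $N\ge2$.

For $N=1$, we separate the term of \eqref{eq:ladder} in which both factors $V$ are replaced by
their $\delta$ parts. This term is $\psi(x)\ph^{*2}(x)$, and it contributes $X$. In the remaining
terms, the product of the two factors $V$ has mass at most $2T+T^2$. The middle step therefore has
$E_j\le(2T+T^2)W$, while the other two steps have $E_j\le(1+T)TX$. Minkowski's inequality completes
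the proof. \qed

\begin{thebibliography}{99}
\bibitem{bchss05} C.~Borgs, J.~T.~Chayes, R.~van der Hofstad, G.~Slade and J.~Spencer.
Random subgraphs of finite graphs. II. The lace expansion and the triangle condition.
\emph{Ann. Probab.} \textbf{33} (2005), 1886--1944.
\bibitem{bfg86} A.~Bovier, J.~Fr\"ohlich and U.~Glaus. Branched polymers and dimensional
reduction. In \emph{Critical Phenomena, Random Systems, Gauge Theories} (Les Houches, 1984),
North-Holland, 1986.
\bibitem{bs85} D.~Brydges and T.~Spencer. Self-avoiding walk in 5 or more dimensions.
\emph{Comm. Math. Phys.} \textbf{97} (1985), 125--148.
\bibitem{chk} L.-C.~Chen, S.~Handa and Y.~Kamijima. Mean-field behavior of nearest-neighbor
oriented percolation on the BCC lattice above $8+1$ dimensions. arXiv:2106.14211.
\bibitem{dmps26} H.~Duminil-Copin, A.~Markar, R.~Panis and G.~Slade. A random walk approach to
high-dimensional critical phenomena. arXiv:2605.21438.
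\bibitem{fh21} R.~Fitzner and R.~van der Hofstad. NoBLE for lattice trees and lattice animals.
\emph{J. Stat. Phys.} \textbf{185} (2021). arXiv:1905.02785.
\bibitem{hks20} S.~Handa, Y.~Kamijima and A.~Sakai. A survey on the lace expansion for the
nearest-neighbor models on the BCC lattice. \emph{Taiwanese J. Math.} \textbf{24} (2020).
arXiv:1712.05573.
\bibitem{hhs03} T.~Hara, R.~van der Hofstad and G.~Slade. Critical two-point functions and the
lace expansion for spread-out high-dimensional percolation and related models.
\emph{Ann. Probab.} \textbf{31} (2003), 349--408.
\bibitem{hs90} T.~Hara and G.~Slade. On the upper critical dimension of lattice trees and lattice
animals. \emph{J. Stat. Phys.} \textbf{59} (1990), 1469--1510.
\bibitem{hs92} T.~Hara and G.~Slade. The number and size of branched polymers in high dimensions.
\emph{J. Stat. Phys.} \textbf{67} (1992), 1009--1038.
\bibitem{ls25} Y.~Liu and G.~Slade. Near-critical and finite-size scaling for high-dimensional
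lattice trees and animals. \emph{J. Stat. Phys.} \textbf{192} (2025). arXiv:2412.05491.
\bibitem{li79} T.~C.~Lubensky and J.~Isaacson. Statistics of lattice animals and dilute branched
polymers. \emph{Phys. Rev. A} \textbf{20} (1979), 2130--2146.
\bibitem{mr08} L.~Mattner and B.~Roos. Maximal probabilities of convolution powers of discrete
uniform distributions. \emph{Statist. Probab. Lett.} \textbf{78} (2008). arXiv:0706.0843.
\bibitem{s06} G.~Slade. \emph{The Lace Expansion and its Applications}. Lecture Notes in
Mathematics 1879, Springer, 2006.
\bibitem{th87} H.~Tasaki and T.~Hara. Critical behavior in a system of branched polymers.
\emph{Prog. Theor. Phys. Suppl.} \textbf{92} (1987), 14--25.
\end{thebibliography}

\end{document}
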